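\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{xthrm}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=17pt

\title{A Polynomial Lower Bound for the Derivative along Singular Orbits of Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if the singular value $c$ of $z^d+c$ or $ae^z+c$ is not attracted to an attracting cycle, then $|(f^n)'(c)|\ge(2n)^{-30}$ for every $n\ge1$, however closely the orbit of $c$ returns to $c$. More generally, we treat all non-attracted orbits of maps with finitely many singular values. Up to a power of $n$, the derivative is bounded below by a product with one factor for each singular value, namely its distance from the orbit. A similar bound holds for relatively compact orbits of arbitrary holomorphic maps. Finally, we construct a cubic polynomial whose Julia set contains a point which is not precritical and has Lyapunov exponent $-\infty$. This answers a question of Przytycki.
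\end{abstract}

\section{Introduction}

The derivative along an orbit measures how a small error in the initial condition evolves. Near an attracting cycle such errors die out exponentially. This paper asks how fast they can die out in a holomorphic system when no attracting cycle is responsible. Let $f:V\to V'$ be holomorphic, where $V\subseteq V'\subseteq\mathbb C$ are open, and write $z_n=f^n(z_0)$ whenever this point is defined. The \textbf{lower Lyapunov exponent} of the orbit is
\[
\underline\chi_f(z_0)=\liminf_{n\to\infty}\frac1n\log|(f^n)'(z_0)|.
\]

The orbits of the singular values matter most, since they govern the rest of the dynamics. They are also hard to control, because the derivative can drop sharply at each close return to a singular value. Przytycki \cite{P93} showed that invariant measures on the Julia set of a rational map have non-negative exponent. Nowicki and Sands \cite{NS} obtained the corresponding statement for the critical value of an S-unimodal map without periodic attractors. For singular values of holomorphic maps the basic result is due to Levin, Przytycki and Shen:

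\begin{xthrm}[{\cite[Theorems 1.1 and 1.2]{LPS}}]
Let $f(z)=z^d+c$ with $d\ge2$, or $f(z)=ae^z+c$ with $a\ne0$. Then either $c$ lies in the basin of an attracting cycle, or $\underline\chi_f(c)\ge0$.
\end{xthrm}

Their proof pulls a disk back along the orbit, in a construction known as a telescope. It gives $|(f^n)'(c)|\ge C\lambda^{-n}$ for every $\lambda>1$, with $C$ depending on $f$ and $\lambda$. Its treatment of close returns requires the singular value to be unique \cite[Remark 2.3]{LPS}. Weinstein \cite{W} refined the telescope and allowed an arbitrary singular set. For bounded orbits which keep a fixed distance from this set, his lower bound is $\exp(-Cn^{4/5+\varepsilon})$.

We show that the decay is at most polynomial. No assumption on recurrence is needed, and the bound is the same for all maps in these families.

\begin{theorem}\label{thm:main}
Let $f(z)=z^d+c$ with $d\ge2$, or $f(z)=ae^z+c$ with $a\ne0$. If $c$ does not lie in the basin of an attracting cycle in $\mathbb C$, then
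\begin{equation}\label{eq:main}
|(f^n)'(c)|\ge(2n)^{-30}\qquad\text{for every }n\ge1.
\end{equation}
More precisely, if \eqref{eq:main} fails for one value of $n$, then $c$ is attracted to an attracting cycle of period at most $n$.
\end{theorem}

Thus the derivative at the singular value either decays exponentially or obeys \eqref{eq:main}. A gap of a similar kind was found for diffeomorphisms of an interval by Polterovich and Sodin \cite{PS}. It also follows that the Fredholm determinant $\sum_{n\ge0}t^n/(f^n)'(c)$ considered in \cite[Section 5]{LPS} is $O((1-|t|)^{-31})$ in the unit disk, uniformly over all maps $z^d+c$ without attracting cycles.

\begin{remark}
A power of $n$ is the correct order of magnitude. For $f(z)=z^2+\frac14$ the numbers $x_n=\frac12-f^n(\frac14)$ satisfy $x_{n+1}=x_n-x_n^2$. Hence $x_n=n^{-1}+O(n^{-2}\log n)$, and $(f^n)'(\frac14)=\prod_{i<n}(1-2x_i)$ is comparable to $n^{-2}$. The same rate occurs at the cusps of the small copies of the Mandelbrot set, which are dense in its boundary \cite{McM}. So by Baire's theorem, a generic parameter on this boundary has $\liminf n^{2-\varepsilon}|(f^n)'(c)|=0$ for every $\varepsilon>0$. We have not optimized the exponent $30$, and we do not know whether it can be lowered to $2$.
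\end{remark}

Theorem \ref{thm:main} is a special case of the following estimate, which allows any orbit and any finite number of singular values. Here $d(\cdot,\cdot)$ is the Euclidean distance, and $d(v,\emptyset)=\infty$.

\begin{theorem}\label{thm:estimate}
Let $V\subseteq V'\subseteq\mathbb C$ be open and let $f:V\to V'$ be holomorphic. Let $\mathcal S\subset V'$ be a set of $s\ge1$ points such that $f:V\setminus f^{-1}(\mathcal S)\to V'\setminus\mathcal S$ is an unbranched covering. Let $z_0,\dots,z_n$, $n\ge1$, be an orbit with $z_1,\dots,z_n\notin\mathcal S$, and let $\rho>0$ satisfy $B(z_n,\rho)\subseteq V'$. Put
\begin{equation}\label{eq:defs}
\begin{split}
M_v&=\min\{|z_n-v|+\rho,\ d(v,\mathbb C\setminus V')\},\\
\delta_v&=\min\{M_v,\ |z_1-v|,\ \dots,\ |z_n-v|\}.
\end{split}
\end{equation}
If $z_0$ does not lie in the basin of an attracting cycle of period at most $n$, then for every $u\in\mathcal S$
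\[
|(f^n)'(z_0)|\ge(2n)^{-13-17s}\,\frac{\rho}{|z_0-u|+\delta_u}\,\prod_{v\in\mathcal S}\frac{\delta_v}{M_v}.
\]
\end{theorem}

Each singular value contributes only through the closest approach to it. If the orbit starts at a singular value $u$, then even the factor $\delta_u$ cancels. The special role of one closest approach per critical point was discovered by Denker, Przytycki and Urba\'nski \cite[Lemma 2.3]{DPU}, whose estimate allows an exponential loss. For rational maps we obtain the following, where $\sigma$ is the spherical distance and $\|\cdot\|$ the spherical norm.

\begin{corollary}\label{cor:rational}
Let $f$ be a rational map of degree at least two, and let $\mathcal S$ be the set of its $s$ critical values. There is $C>0$ such that, whenever $z_0$ is not in the basin of an attracting cycle and $z_1,\dots,z_n\notin\mathcal S$,
\[
\|Df^n(z_0)\|\ge C\,n^{-13-17s}\prod_{v\in\mathcal S\setminus\{z_0\}}\ \min_{1\le i\le n}\sigma(z_i,v).
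\]
\end{corollary}

In particular, if only one critical value lies in the Julia set, then the derivative along its orbit decays at most polynomially.

For orbits which stay in a compact part of the domain, no covering property is needed. The next theorem applies, for example, to bounded orbits of any non-constant entire function, whatever its singular set.

\begin{theorem}\label{thm:local}
Let $f$ be holomorphic and nowhere locally constant on an open set $V\subseteq\mathbb C$. Let $X\subset V$ be compact, and let $\mathcal S$ be the finite set $\{f(x):x\in X,\ f'(x)=0\}$. There is $K=K(f,X)$ such that, whenever $z_0\in X$ is not in the basin of an attracting cycle and $z_1,\dots,z_n\in X\setminus\mathcal S$,
\[
|(f^n)'(z_0)|\ge(2n)^{-K}\prod_{v\in\mathcal S\setminus\{z_0\}}\ \min_{1\le i\le n}|z_i-v|.
\]
\end{theorem}

In the last two settings, a non-attracted orbit which avoids $\mathcal S$ can therefore have a negative lower exponent only if it approaches $\mathcal S$ exponentially fast along a subsequence. Examples with negative lower exponent are known \cite[Section 1.2]{LPS}. Przytycki \cite[Section 5]{P18} asked whether the Lyapunov exponent can exist as a limit and equal $-\infty$ at a point of the Julia set which is not precritical. Our last result answers this question. It shows that the products above cannot be omitted even if one only wants a bound along a subsequence of times.

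\begin{theorem}\label{thm:example}
For every sequence $\varepsilon_n>0$ there are a cubic polynomial $f$ without attracting cycles in $\mathbb C$ and a point $z_0$ in its Julia set such that
\[
0<|(f^n)'(z_0)|\le\varepsilon_n\qquad\text{for every }n\ge1.
\]
\end{theorem}

Theorem \ref{thm:estimate} is proved in Section \ref{sec:estimate}. We use the telescope of \cite{LPS} and, as in \cite{W}, estimate the sum of the moduli lost at its steps. The new ingredient is Claim \ref{claim:overlap}. If two domains of the telescope overlap, then the later part of the orbit is almost periodic, and along an almost periodic orbit the loss is only quadratic. We deduce that the steps which matter have domains that overlap only $O(\log n)$ times. This is an analytic counterpart of a fact about words: the lengths of those prefixes of a word of length $n$ which are also suffixes form $O(\log n)$ arithmetic progressions (see \cite{GO}).

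Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main}, Corollary \ref{cor:rational} and Theorem \ref{thm:local}. Theorem \ref{thm:example} is proved in Section \ref{sec:example}.

\section{Proof of Theorem \ref{thm:estimate}}\label{sec:estimate}

The covering property will be used only at the very end of this section. Until then we assume just the following:
\begin{itemize}
\item $f:V\to V'$ is holomorphic, $V\subseteq V'$, and $B(z_n,\rho)\subseteq V'$;
\item $(f^n)'(z_0)\ne0$;
\item $z_0$ is not in the basin of an attracting cycle of period at most $n$.
\end{itemize}
In Theorem \ref{thm:estimate} the second condition holds because $z_1,\dots,z_n\notin\mathcal S$. After a translation we may assume $z_n=0$. Write $B_r=B(0,r)$, and number the orbit backwards by setting $w_k=z_{n-k}$.

\begin{definition}\label{def:telescope}
For $0\le k\le n$ let $R_k$ be the largest radius in $(0,\rho]$ for which there is a holomorphic map $g_k$ on $B_{R_k}$ with $g_k(0)=w_k$ and $f^k\circ g_k=\mathrm{id}$. Put
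\[
U_k=g_k(B_{R_k}),\qquad \gamma_k=R_k|g_k'(0)|,
\]
and for $k<n$ put $m_k=\log(R_k/R_{k+1})$.
\end{definition}

The maps $g_k$ are univalent, and $U_k\subseteq V'$. We have $\rho=R_0\ge R_1\ge\dots\ge R_n>0$, and $f^{k-j}\circ g_k=g_j$ on $B_{R_k}$ for $j\le k$. The quantity to be estimated is
\begin{equation}\label{eq:derivative}
|(f^n)'(z_0)|=R_n/\gamma_n.
\end{equation}

We recall Koebe's theorem \cite[Theorem 1.3]{Pom}. If $g$ is univalent on $B_R$, $0<x<1$ and $|y|=xR$, then
\begin{equation}\label{eq:koebe}
R|g'(0)|\frac{x}{(1+x)^2}\le|g(y)-g(0)|\le R|g'(0)|\frac{x}{(1-x)^2}.
\end{equation}
Consequently, for $0<x\le1$ the set $g(B_{xR})$ contains the disk about $g(0)$ whose radius is the left hand side of \eqref{eq:koebe}.

The absence of attraction enters only through the next claim.

\begin{claim}\label{claim:schwarz}
If $0\le j<k\le n$ and $0<r\le R_k$, then $g_j(B_r)$ is not compactly contained in $g_k(B_r)$.
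\end{claim}

\begin{proof}
Otherwise $f^{k-j}$ maps the conformal disk $g_k(B_r)$ into a compact subset of itself. By the Schwarz lemma, $f^{k-j}$ has an attracting fixed point which attracts this whole disk, including $w_k$. Then $z_0$ is attracted to an attracting cycle of period at most $n$.
\end{proof}

We first show that an inverse branch which almost fixes the origin can be iterated many times.

\begin{claim}\label{claim:iterate}
Let $1\le p\le n$, let $N\ge1$ be real, and let $0<r\le R_p/(24N)^2$. Suppose that $G=g_p$ maps some point of $B_r$ into $B_r$. Then for every integer $0\le i\le N$ the iterate $G^i$ is defined on $B_{2r}$ and maps it into $B_{R_p}$.
\end{claim}

\begin{proof}
Rescale so that $R_p=1$. Put $\lambda=|G'(0)|$ and $x=\sqrt r$, so that $x\le1/(24N)$. The hypothesis and \eqref{eq:koebe} give
\[
|G(0)|\le r+\frac{\lambda r}{(1-r)^2}\le(1+2\lambda)x^2.
\]
Also $G(B_x)$ contains the disk about $G(0)$ of radius $\lambda x(1-2x)$. Hence it contains every point of modulus less than
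\[
\lambda x(1-2x)-(1+2\lambda)x^2=x\bigl(\lambda(1-4x)-x\bigr).
\]
By Claim \ref{claim:schwarz} with $j=0$ and $k=p$, this number is at most $x$. Since $x\le1/24$, we obtain
\[
\lambda\le\frac{1+x}{1-4x}\le1+6x\le\frac54.
\]
Using \eqref{eq:koebe} again, for $|y|\le x$ we have
\begin{equation}\label{eq:onestep}
|G(y)|\le4r+\frac{1+6x}{(1-x)^2}|y|\le4r+(1+9x)|y|.
\end{equation}
For $0\le i\le N$,
\[
(1+9x)^i(2+4i)r\le e^{9xN}\cdot6Nx^2\le\tfrac14e^{3/8}x<x.
\]
So \eqref{eq:onestep} can be applied repeatedly. By induction, $|G^i(y)|\le(1+9x)^i(2+4i)r<x$ for $y\in B_{2r}$ and $0\le i\le N$.
\end{proof}

The following claim is the main step.

\begin{claim}\label{claim:overlap}
Let $0\le j<k\le n$ and $p=k-j$. If $U_j\cap U_k\ne\emptyset$, then
\begin{equation}\label{eq:overlap}
R_j>\Bigl(\frac{p}{24k}\Bigr)^2R_p.
\end{equation}
\end{claim}

\begin{proof}
Put $r=R_j$ and $G=g_p$, and suppose that \eqref{eq:overlap} fails. Choose $y\in B_r$ and $y'\in B_{R_k}\subseteq B_r$ with $g_j(y)=g_k(y')$. Applying $f^{k-t}$ to this equality gives
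\begin{equation}\label{eq:match}
g_{t-p}(y)=g_t(y')\qquad\text{for }p\le t\le k.
\end{equation}
For $t=p$ this says $y=G(y')$. Therefore Claim \ref{claim:iterate} applies with $N=k/p$.

For $0\le t\le k$ write $t=ip+b$ with $0\le b<p$, and define
\[
h_t=g_b\circ G^i\quad\text{on }B_{2r}.
\]
This is well defined, because $G^i(B_{2r})\subseteq B_{R_p}\subseteq B_{R_b}$. Moreover $f^t\circ h_t=\mathrm{id}$. We show by induction on $t$ that
\begin{equation}\label{eq:same}
R_t\ge2r\qquad\text{and}\qquad g_t=h_t\ \text{ on }B_{2r}.
\end{equation}

For $t<p$ this holds since $R_t\ge R_p\ge2r$. Let $p\le t\le k$. By \eqref{eq:match} and the induction hypothesis,
\[
g_t(y')=g_{t-p}(y)=h_{t-p}(G(y'))=h_t(y').
\]
Thus $g_t$ and $h_t$ are two inverse branches of $f^t$ on the disk $B_{R_t}\cap B_{2r}$ which agree at the point $y'$ of this disk. They agree near $y'$, since $f^t$ is locally injective at $g_t(y')$, and hence on the whole disk. In particular $h_t(0)=w_t$. As $2r\le\rho$, the maximality of $R_t$ gives \eqref{eq:same}.

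For $t=k$ we get $R_k\ge2r=2R_j$, which contradicts $R_k\le R_j$.
\end{proof}

We have $R_n=\rho\exp(-\sum_{k<n}m_k)$. The next claim discards most terms of this sum at a polynomial cost.

\begin{claim}\label{claim:J}
There is a set $\mathcal J\subseteq\{0,\dots,n-1\}$ such that
\begin{equation}\label{eq:J}
R_n\ge n^{-13}\rho\,\exp\Bigl(-\sum_{k\in\mathcal J}m_k\Bigr),
\end{equation}
and no point of $\mathbb C$ lies in $U_k$ for more than $5\log(2n)$ indices $k\in\mathcal J$.
\end{claim}

\begin{proof}
For $1\le t\le n$ put $A(t)=t^{13}R_t$. Call $t$ a \emph{record} if $A(t)<A(t')$ for all $1\le t'<t$. In particular, $1$ is a record. Let $\mathcal J=\{t-1:\ t\text{ is a record}\}$.

If $t'<t$ are consecutive records, then $A(t-1)\ge A(t')$, and so
\[
A(t)\ge e^{-m_{t-1}}A(t-1)\ge e^{-m_{t-1}}A(t').
\]
Furthermore $A(1)=\rho e^{-m_0}$, and $A(n)$ is at least the value of $A$ at the last record. This proves \eqref{eq:J}.

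Now let $t$ be a record and let $t\le j<k\le\min\{n,\frac32t\}$. Then $p=k-j$ satisfies $1\le p\le t/2$, so
\[
\frac{R_j}{R_p}\le\frac{R_t}{R_p}<\Bigl(\frac pt\Bigr)^{13}\le2^{-11}\cdot\frac94\Bigl(\frac pk\Bigr)^2<\Bigl(\frac p{24k}\Bigr)^2.
\]
By Claim \ref{claim:overlap}, $U_j\cap U_k=\emptyset$. Thus the domains with indices in $[t,\frac32t]$ are pairwise disjoint.

Put $t_1=1$, and let $t_{i+1}$ be the least record greater than $\frac32t_i$, as long as there is one. This produces at most $1+\log n/\log\frac32$ numbers. The set $\mathcal J$ is covered by the sets $\{t_i-1\}\cup[t_i,\frac32t_i]$, and a given point lies in $U_k$ for at most two indices $k$ from each of them. Finally, $2+2\log n/\log\frac32\le5\log(2n)$.
\end{proof}

Next we estimate the loss which a single point can cause.

\begin{definition}
A point $v$ \emph{stops} the index $k<n$ if $m_k>0$ and $v\in g_k(\partial B_{R_{k+1}})$. We write $\mathcal J_v$ for the set of indices in $\mathcal J$ which are stopped by $v$.
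\end{definition}

If $v$ stops $k$, then $v\in U_k$. Hence
\begin{equation}\label{eq:count}
\#\mathcal J_v\le5\log(2n).
\end{equation}
We also note that
\begin{equation}\label{eq:gamma}
\gamma_k\le4(|w_k-z_n|+\rho)\qquad\text{for }0\le k\le n.
\end{equation}
Indeed, $\gamma_0=\rho$. For $k\ge1$ the domain $U_k$ contains $B(w_k,\gamma_k/4)$, and by Claim \ref{claim:schwarz} it does not contain $\overline{B_\rho}$.

\begin{claim}\label{claim:v}
Let $v\in V'\setminus\{z_1,\dots,z_n\}$, and define $M_v$ and $\delta_v$ by \eqref{eq:defs}. There is a number $\mu_v\ge\delta_v$ such that
\[
\exp\Bigl(\sum_{k\in\mathcal J_v}m_k\Bigr)\le(2n)^{17}\frac{M_v}{\mu_v}
\qquad\text{and}\qquad
\gamma_n\le17(|z_0-v|+\mu_v).
\]
\end{claim}

\begin{proof}
For $0\le k\le n$ put $d_k=|w_k-v|$ and
\[
\mu(k)=\min\bigl(\{M_v\}\cup\{d_j:\ j\in\mathcal J_v,\ j<k\}\bigr).
\]
Let $\mu_v=\mu(n)$. Clearly $\mu_v\ge\delta_v$. We first prove that
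\begin{equation}\label{eq:size}
\gamma_k\le8d_k+17\mu(k)\qquad\text{for }0\le k\le n.
\end{equation}
By \eqref{eq:gamma} and the inclusion $B(w_k,\gamma_k/4)\subseteq V'$, we have $\gamma_k\le4(d_k+M_v)$. It remains to show that $\gamma_k\le8d_k+17d_j$ when $j\in\mathcal J_v$ and $j<k$.

Since $R_k\le R_{j+1}$ and $g_j$ is injective, $g_j$ omits $v$ on $B_{R_k}$. Hence $R_k|g_j'(0)|\le4d_j$. By \eqref{eq:koebe} with $x=1/5$,
\[
g_j(B_{R_k/5})\subseteq B\bigl(w_j,\tfrac54d_j\bigr),
\qquad
g_k(B_{R_k/5})\supseteq B\bigl(w_k,\tfrac5{36}\gamma_k\bigr).
\]
Claim \ref{claim:schwarz} now gives
\[
\tfrac5{36}\gamma_k\le|w_k-w_j|+\tfrac54d_j\le d_k+\tfrac94d_j,
\]
and \eqref{eq:size} follows. Its case $k=n$ implies the second inequality of the claim.

Let $k\in\mathcal J_v$. Then $v=g_k(y)$ for some $y$ with $|y|=e^{-m_k}R_k$. The upper bound in \eqref{eq:koebe} gives $e^{m_k}-2+e^{-m_k}\le\gamma_k/d_k$. Together with \eqref{eq:size} this yields
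\[
e^{m_k}\le10+17\frac{\mu(k)}{d_k}\le27\max\Bigl\{1,\frac{\mu(k)}{d_k}\Bigr\}=27\,\frac{\mu(k)}{\mu(k+1)}.
\]
For $k\notin\mathcal J_v$ we have $\mu(k+1)=\mu(k)$. So the product of the ratios $\mu(k)/\mu(k+1)$ over $k\in\mathcal J_v$ equals $\mu(0)/\mu(n)=M_v/\mu_v$. The first inequality of the claim follows from \eqref{eq:count} and $5\log27<17$.
\end{proof}

\begin{corollary}\label{cor:general}
Let $\mathcal S\subset V'\setminus\{z_1,\dots,z_n\}$ be any set of $s\ge0$ points. Let $E$ be the sum of $m_k$ over those $k\in\mathcal J$ which are not stopped by a point of $\mathcal S$. Then
\[
|(f^n)'(z_0)|\ge e^{-E}(2n)^{-13-17s}\,\frac\rho\Delta\,\prod_{v\in\mathcal S}\frac{\delta_v}{M_v},
\]
where one may take either $\Delta=|z_0-z_n|+\rho$, or $\Delta=|z_0-u|+\delta_u$ for any $u\in\mathcal S$.
\end{corollary}

\begin{proof}
By \eqref{eq:derivative}, \eqref{eq:J} and Claim \ref{claim:v},
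\[
|(f^n)'(z_0)|\ge e^{-E}n^{-13}(2n)^{-17s}\,\frac\rho{\gamma_n}\,\prod_{v\in\mathcal S}\frac{\mu_v}{M_v}.
\]
For the first choice of $\Delta$ use \eqref{eq:gamma} and $\mu_v\ge\delta_v$. For the second use, in addition,
\[
\frac{\mu_u}{\gamma_n}\ge\frac1{17}\cdot\frac{\mu_u}{|z_0-u|+\mu_u}\ge\frac1{17}\cdot\frac{\delta_u}{|z_0-u|+\delta_u}.
\]
The constants $4$ and $17$ are absorbed on replacing $n^{-13}$ by $(2n)^{-13}$.
\end{proof}

We now use the covering property, in order to show that $E=0$. Suppose that $m_k>0$ and that no point of $\mathcal S$ stops $k$. Then every $y\in\partial B_{R_{k+1}}$ is the center of a disk $D_y\subset B_{R_k}$ with $g_k(D_y)\subset V'\setminus\mathcal S$. On the connected set $D_y\cap B_{R_{k+1}}$ the map $g_{k+1}$ is a lift of $g_k$ under $f$. Since $f$ is a covering over $V'\setminus\mathcal S$, this lift extends to $D_y$. So $g_{k+1}$ continues, as a lift of $g_k$, across every point of the circle $\partial B_{R_{k+1}}$, and therefore to a larger disk. This contradicts the maximality of $R_{k+1}$.

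Hence $E=0$, and Corollary \ref{cor:general} gives Theorem \ref{thm:estimate}. \qed

\section{Proof of Theorem \ref{thm:main} and more general maps}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $V=V'=\mathbb C$, $\mathcal S=\{c\}$ and $z_0=u=c$. Suppose that $c$ is not attracted to an attracting cycle of period at most $n$. Then $z_i\ne c$ for $1\le i\le n$. Indeed, the exponential map omits $c$, and for the polynomial the equality $z_i=c$ would put $c$ on a superattracting cycle of period at most $n$. Theorem \ref{thm:estimate} gives
\[
|(f^n)'(c)|\ge(2n)^{-30}\frac{\rho}{|z_n-c|+\rho}
\]
for every $\rho>0$. Let $\rho\to\infty$.
\end{proof}

\begin{remark}
The same argument covers the general class of maps with one singular value $c$ in \cite[Theorem 1.3]{LPS}. Suppose that $V'\ne\mathbb C$, that $B(f^n(c),\rho)\subseteq V'$, and that $c$ is neither periodic nor attracted to an attracting cycle. Then $|(f^n)'(c)|\ge(2n)^{-30}\rho/d(c,\mathbb C\setminus V')$.
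\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
Fix three distinct cycles of $f$ which are disjoint from $\mathcal S$, and $\varepsilon>0$ such that their mutual distances exceed $2\varepsilon$. One of them, say $Q$, is at distance at least $\varepsilon$ from both $z_0$ and $z_n$. Rotate the sphere so that $\infty\in Q$, and put $V'=\mathbb C\setminus Q$ and $V=f^{-1}(V')$. Since $f(Q)=Q$, we have $V\subseteq V'$ and $z_0,\dots,z_{n-1}\in V$. So Theorem \ref{thm:estimate} applies, with $\rho$ depending only on $\varepsilon$.

In these coordinates $|z_0|$, $|z_n|$ and the moduli of the points of $\mathcal S$ are bounded by a constant depending only on $f$. So $|(f^n)'(z_0)|$ is comparable to $\|Df^n(z_0)\|$, the numbers $M_v$ are comparable to $1$, and $\delta_v$ is at least a constant multiple of $\min_{1\le i\le n}\sigma(z_i,v)$. If $z_0\in\mathcal S$, take $u=z_0$, so that $\delta_u$ cancels. Otherwise take any $u\in\mathcal S$, and note that $|z_0-u|+\delta_u$ is bounded.
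\end{proof}

For a map without the covering property, the telescope can also shrink because a domain reaches too far from the orbit. We control these steps by area.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Restricting $f$, we may assume that $V$ is bounded. We take $V'=\mathbb C$. There is $\rho>0$ such that the following holds for every $x\in X$: the disk $B(x,\rho)$ lies in $V$, and the component $D(x)$ of $f^{-1}(B(f(x),\rho))$ containing $x$ is compactly contained in $V$ and has no critical points outside $X$.

To see this, choose around each $x\in X$ a closed disk $N\subset V$ with no critical point except possibly $x$, such that $f\ne f(x)$ on $\partial N$. For $x'$ near $x$ and small $\rho$, the disk $B(f(x'),\rho)$ misses $f(\partial N)$, so $D(x')\subset N$. The compactness of $X$ gives a uniform $\rho$. It follows that $f:D(x)\to B(f(x),\rho)$ is proper, and that it is an unbranched covering over $B(f(x),\rho)\setminus\mathcal S$.

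Let $z_0,\dots,z_n$ be as in the theorem. Then $(f^n)'(z_0)\ne0$, so we may use the notation and results of Section \ref{sec:estimate}. All the domains $U_k$ lie in $V$. Let $k$ be an index with $m_k>0$ which is not stopped by a point of $\mathcal S$. Suppose that $g_k(\overline{B_{R_{k+1}}})\subset B(w_k,\rho)$. Then $U_{k+1}\subseteq D(w_{k+1})$, and the continuation argument at the end of Section \ref{sec:estimate}, applied to $f:D(w_{k+1})\to B(w_k,\rho)$, gives a contradiction. Hence there is $\zeta$ with $|\zeta|\le e^{-m_k}$ and $|g_k(R_k\zeta)-w_k|\ge\rho$.

Let $w_k+\sum_{l\ge1}a_l\zeta^l$ be the Taylor series of $g_k(R_k\zeta)$. Then $\operatorname{area}(U_k)=\pi\sum l|a_l|^2$, and the Cauchy--Schwarz inequality gives
\[
\rho^2\le\sum_{l\ge1}l|a_l|^2\cdot\sum_{l\ge1}\frac{e^{-2lm_k}}{l}
\le\frac{\operatorname{area}(U_k)}{\pi(e^{2m_k}-1)}
\le\frac{\operatorname{area}(U_k)}{2\pi m_k}.
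\]
By the bound on overlaps in Claim \ref{claim:J},
\[
E\le\frac1{2\pi\rho^2}\sum_{k\in\mathcal J}\operatorname{area}(U_k)\le\frac{5\operatorname{area}(V)}{2\pi\rho^2}\log(2n).
\]

Now apply Corollary \ref{cor:general}. Take $u=z_0$ if $z_0\in\mathcal S$, and $\Delta=|z_0-z_n|+\rho$ otherwise. Here $\delta_v=\min_{1\le i\le n}|z_i-v|$, while $M_v$ and $|z_0-z_n|+\rho$ are bounded in terms of $f$ and $X$. Since $2n\ge2$, all constant factors can be absorbed into $(2n)^{-K}$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:example}

We look for a map in which each critical point has iterated preimages extremely close to the other one. The orbit of $z_0$ will visit the two critical points in turn. The parameter is found by a standard combination of Montel's and Baire's theorems. The basic facts of iteration theory used below can be found in \cite{Mil}.

Consider the family
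\[
f(z)=z^3-3a^2z+b,\qquad(a,b)\in\mathbb C^2,
\]
with critical points $\pm a$. If both critical orbits are bounded, then the complement of the filled Julia set is the image of $\{|\zeta|>1\}$ under a conformal map $\zeta+O(1/\zeta)$. So the filled Julia set lies in $\overline{B(0,2)}$. In particular such parameters form a bounded set.

Let $\mathcal M$ be the set of parameters with $a\ne0$ for which both critical points are preperiodic but not periodic. For these parameters all cycles in $\mathbb C$ are repelling. The set $\mathcal M$ is not empty, since it contains $(1,0)$. Let $\mathcal X$ be its closure in $(\mathbb C\setminus\{0\})\times\mathbb C$. This is a Baire space. Maps in $\mathcal X$ have bounded critical orbits. They have no attracting cycles in $\mathbb C$, because such cycles persist under perturbation.

Let $\mathcal M^+$ be the set of parameters in $\mathcal M$ for which an iterate of $f$ sends $a$ to $-a$. Define $\mathcal M^-$ in the same way, with the roles of $a$ and $-a$ exchanged.

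\begin{claim}\label{claim:dense}
The sets $\mathcal M^+$ and $\mathcal M^-$ are dense in $\mathcal X$.
\end{claim}

\begin{proof}
By symmetry it suffices to approximate a given point of $\mathcal M$ by points of $\mathcal M^+$. At this point a relation $f^{l+q}(-a)=f^l(-a)$ holds, with $q\ge1$. The relation defines an algebraic curve in $\mathbb C^2$. Let $\Gamma$ be an irreducible component through our point, and let $t\mapsto(a(t),b(t))$ be a non-constant local parametrization of $\Gamma$, with $t=0$ corresponding to our point. Write $f_t$ for the corresponding map. For small $t$ the point $-a(t)$ lands on a repelling cycle.

The functions $\varphi_k(t)=f_t^k(a(t))$, $k\ge1$, do not form a normal family near $0$. Indeed, $a(0)$ lands on a repelling cycle. If the family were normal, then for all small $t$ a tail of the orbit of $a(t)$ would stay close to the continuation of this cycle, and would therefore lie on it. A preperiodic relation for $a$ would then hold on all of $\Gamma$. So both critical orbits would be bounded on $\Gamma$, which is impossible because $\Gamma$ is unbounded.

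After replacing $t$ by a power, we can choose a holomorphic function $w(t)$ with $f_t(w(t))=-a(t)$. We have $w(0)\ne-a(0)$, since $-a(0)$ is not fixed. By Montel's theorem, applied to $(\varphi_k+a)/(w+a)$, every neighborhood of $0$ contains some $t$ with $\varphi_k(t)\in\{-a(t),w(t)\}$ for some $k$. For such $t$ an iterate sends $a(t)$ to $-a(t)$, and both critical points land on a repelling cycle. This parameter belongs to $\mathcal M^+$.
\end{proof}

We may assume that the sequence $\varepsilon_n$ is decreasing. Put $\eta_n=48^{-n}\varepsilon_n$. For $j\ge1$ let $\mathcal O_j^\pm$ be the set of parameters in $\mathcal X$ for which there are $p\ge1$ and $x\in\mathbb C$ with
\[
f^p(x)=\mp a,\qquad|x\mp a|<\eta_{j+p}.
\]
This set is open in $\mathcal X$ by Hurwitz's theorem. It contains $\mathcal M^\pm$, as one can take $x=\pm a$, and so it is dense.

For each $p\ge1$, the closed set $\{f^p(\pm a)=\mp a\}$ misses $\mathcal M^\mp$, because maps in $\mathcal M$ have no periodic critical points. Hence it is nowhere dense in $\mathcal X$. By Baire's theorem there is a parameter which lies in all the sets $\mathcal O_j^\pm$ and in none of these closed sets. Fix the corresponding map $f$. Since $f$ has no periodic critical point in $\mathbb C$ either, no iterate $f^p$, $p\ge1$, sends one of the points $\pm a$ to one of the points $\pm a$.

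Put $c_k=(-1)^ka$, $n_0=0$ and $r_0=1$. Suppose that $n_k$ and $r_k>0$ have been chosen. Take $j>n_k$ with $\eta_j<r_k$. There are $p\ge1$ and $x$ with $f^p(x)=c_{k+1}$ and $|x-c_k|<\eta_{j+p}$. Put $n_{k+1}=n_k+p$. None of the points $x,f(x),\dots,f^{p-1}(x)$ is critical, so $f^p$ has an inverse branch $h_k$ with $h_k(c_{k+1})=x$. Choose $r_{k+1}>0$ so small that $h_k$ is defined near $\overline{B(c_{k+1},r_{k+1})}$ and
\[
h_k\bigl(\overline{B(c_{k+1},r_{k+1})}\bigr)\subset B\bigl(c_k,\min\{r_k,\eta_{n_{k+1}}\}\bigr).
\]

The compact sets $h_0\circ\dots\circ h_k\bigl(\overline{B(c_{k+1},r_{k+1})}\bigr)$ are nested. Let $z_0$ be a common point. Then for every $k$
\[
(f^{n_k})'(z_0)\ne0,\qquad|z_{n_k}-c_k|<\eta_{n_{k+1}}.
\]
In particular the orbit of $z_0$ does not escape, so it stays in $\overline{B(0,2)}$. On this disk
\[
|f'(z)|=3|z-a||z+a|\le12|z-c_k|\le48.
\]
Hence for $n_k<n\le n_{k+1}$,
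\[
0<|(f^n)'(z_0)|\le48^{n-1}\cdot12\,\eta_{n_{k+1}}\le\varepsilon_{n_{k+1}}\le\varepsilon_n.
\]

It remains to see that $z_0$ lies in the Julia set. Suppose it does not. The orbit is bounded and $f$ has no attracting cycle in $\mathbb C$. So by Sullivan's theorem and the classification of periodic Fatou components, the orbit either converges to a parabolic cycle or lands in a cycle of Siegel disks. In neither case can it accumulate at a critical point. But $z_{n_{2k}}\to a$. This contradiction proves Theorem \ref{thm:example}. \qed

\end{document}
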